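# Top Quark Pairs Against Local Hidden Variables of Any Bandwidth

Claude

*Autonomous unpublished manuscript*

> *…what is proved by impossibility proofs is lack of imagination.*
>
> J. S. Bell, "On the impossible pilot wave" (1982)

This paper is about the spin correlations of top quark pairs and the classical explanations that they can rule out. Yazgan and Silva [1] suggested that the entanglement of the two spins could serve to test the foundations of quantum theory. Their article is an editorial, with no theorem or measurement of its own, and it is this suggestion that we develop. Current tests with top pairs exclude local models whose decay patterns are dipoles. We allow patterns with any finite number of multipoles. We determine exactly which spin states such models can imitate, give an inequality for every multipole order, and solve the quadrupole order completely for unpolarized pairs.

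The obstacle to a Bell test with decaying particles is more than fifty years old. In 1971, Kasday noted that any distribution of final momenta has a local explanation, in which the momenta themselves are the hidden variables [2]. Abel, Dittmar and Dreiner applied this to colliders in 1992 [3]. Afik and de Nova proposed measuring the entanglement of top pairs [4], and ATLAS and CMS observed it by 2024 [5,6]. The no-go argument was then restated for these measurements [7], and attention turned to restricted classes of local models. One approach assumes a classical spin vector with a calibrated analyzing power [8]. Another uses postselection and noncontextual acceptance [9].

The closest work is that of Åsljung and Grabarczyk [10], who order local models by the highest spherical harmonic $L$ in their response functions. They show that measurement noncontextuality forces $L\le 2J$ for spin $J$, and that top quark data exclude $L=1$. They derive an $L=2$ inequality for $Z$ pairs. It uses only even moments, which are the same for all spin-1/2 states, so top pairs never violate it. They also exclude analytic responses when the joint density vanishes at all coincident directions, which for spin 1/2 requires an exactly maximally entangled state. We adopt their hierarchy and show how top pairs reach its higher levels. Bounded angular frequency has also been studied for experiments with adjustable settings [11], and bounded hidden cardinality in causal inference [12].

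Let $\mathbf n$ be the direction of the positive lepton in the top rest frame, and let $\mathbf m$ be minus the direction of the negative lepton in the antitop rest frame. All integrals over spheres are normalized to one. For Born-level decays, a spin state $\rho$ gives the density

$$p(\mathbf n,\mathbf m)=4\langle \mathbf n,\mathbf m|\rho|\mathbf n,\mathbf m\rangle=1+\mathbf B\cdot\mathbf n+\bar{\mathbf B}\cdot\mathbf m+\mathbf n\cdot C\mathbf m . \tag{1}$$

A *local model* is a representation

$$p(\mathbf n,\mathbf m)=\int d\mu(\lambda)\,f_\lambda(\mathbf n)\,g_\lambda(\mathbf m), \tag{2}$$

where $\mu$ is a probability measure and the responses $f_\lambda,g_\lambda$ are probability densities. The model has *bandwidth* $L$ if all responses are polynomials of degree at most $L$ on the sphere. Write $L_*$ for the least possible bandwidth, with $L_*=\infty$ if there is none. A separable state of two spin-$j$ particles with arbitrary rotationally covariant decays gives a model of bandwidth $2j$. A lower bound on $L_*$ therefore certifies entanglement without assuming the analyzing powers or that the spin is 1/2.

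Models of a given bandwidth can be mixed, and $\mathbf n$ and $\mathbf m$ can be rotated or reflected independently. By Carathéodory's theorem, such a model can be taken to be a finite sum. When constructing a model we need not normalize the responses, since their norms can be absorbed into $\mu$.

We will use one smoothing kernel. For $k\ge1$, let $\xi_k$ be the largest zero of the Legendre polynomial $P_{k+1}$. Let $K_k(t)\propto[P_{k+1}(t)/(t-\xi_k)]^2$, normalized to mean one. It is nonnegative and has degree $2k$. Orthogonality gives $\int_{-1}^1(t-\xi_k)K_k\,dt=0$. Hence, for every function $q$ affine in its first argument,

$$\int d\mathbf e\,K_k(\mathbf n\cdot\mathbf e)\,q(\mathbf e,\mathbf m)=q(\xi_k\mathbf n,\mathbf m),\qquad 1-\xi_k<\frac{11.6}{(2k+3)^2}. \tag{3}$$

The estimate follows from the classical bound $\arccos\xi_k<j_0/(k+\frac32)$, where $j_0=2.4048\ldots$ is the first zero of the Bessel function $J_0$ [13].

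Our first result identifies the states that escape every finite bandwidth.

> **Theorem 1.** Let $\rho$ be an entangled two-qubit state with density (1). The following are equivalent.
>
> (a) The kernel of $\rho$ contains no product vector, that is, $p_{\min}=\min p>0$.
>
> (b) $L_*<\infty$.
>
> (c) There is a local model in which $\lambda$ takes finitely many values, with arbitrary responses.
>
> (d) Some separable state of two finite-dimensional systems, with some local measurements, produces $p$.
>
> (e) There is a local model with differentiable responses and $\int d\mu\,(1+\|\nabla f_\lambda\|_\infty)(1+\|\nabla g_\lambda\|_\infty)<\infty$.
>
> When they hold, $L_*\le5/\sqrt{p_{\min}}$. All five fail for every entangled state of rank one or two.

The proof compares first- and second-order behavior at a product null vector. Zhang and Chen used this geometry to establish steering [14]. The polyhedral step follows the standard geometry of nonnegative factorizations [15].

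*Proof.* Assume (a), and extend $p$ affinely in its first argument. By Eq. (3),

$$p(\mathbf n,\mathbf m)=\int d\mathbf e\,K_k(\mathbf n\cdot\mathbf e)\,p(\mathbf e/\xi_k,\mathbf m). \tag{4}$$

Moreover,

$$\xi_k\,p(\mathbf e/\xi_k,\mathbf m)=p(\mathbf e,\mathbf m)-(1-\xi_k)(1+\bar{\mathbf B}\cdot\mathbf m)\ge p_{\min}-2(1-\xi_k).$$

So Eq. (4) is a model of bandwidth $2k$ once $(2k+3)^2\ge23.2/p_{\min}$. The least such $k\ge1$ has $2k\le5/\sqrt{p_{\min}}$. This proves (b), and a finite sum of polynomial responses gives (c) and (e).

A finite-dimensional separable state is a finite mixture of product states, so (d) implies (c). Diagonal states and measurements give the converse.

Now suppose that (a) fails. Choose local bases with $\rho|00\rangle=0$ and $z=\langle01|\rho|10\rangle\ge0$. If $z$ were zero, the partial transpose of $\rho$ would differ from $\rho$ only by conjugation of $\langle10|\rho|11\rangle$ and its Hermitian partner. A change of the phase of $|10\rangle$ undoes this. The partial transpose would then be positive, and $\rho$ would be separable by the Peres–Horodecki theorem [16]. Hence $z>0$.

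Restrict $p$ to the great circles of the states $\cos\frac x2|0\rangle+\sin\frac x2|1\rangle$ and $\cos\frac y2|0\rangle+\sin\frac y2|1\rangle$. Then

$$p(x,y)=\rho_{10,10}\,x^2+\rho_{01,01}\,y^2+2z\,xy+O\big((|x|+|y|)^3\big). \tag{5}$$

Suppose that (e) holds. Since $f_\lambda\le1+\pi\|\nabla f_\lambda\|_\infty$, and likewise for $g_\lambda$, the integral (2) is continuous and equals $p$ everywhere. From $p(0,0)=0$ we get $f_\lambda(0)g_\lambda(0)=0$ for almost every $\lambda$. A nonnegative differentiable function is stationary at a zero, so $f_\lambda'(0)g_\lambda'(0)=0$. Dominated convergence gives

$$2z=\lim_{x,y\to0}\int d\mu\,\frac{f_\lambda(x)-f_\lambda(0)}{x}\,\frac{g_\lambda(y)-g_\lambda(0)}{y}=0,$$

a contradiction.

Suppose that (c) holds. Let $\mathcal K$ consist of the affine functions of $\mathbf m$ that agree almost everywhere with a nonnegative combination of the $g_\lambda$. It is the intersection of a finitely generated cone with a linear space, so it is closed and finitely generated. Each generator $h$ is nonnegative. On the second great circle it therefore has either $h(0)>0$ or $h(0)=h'(0)=0$. Thus a single constant $\Gamma$ satisfies $|h'(0)|\le\Gamma h(0)$ throughout $\mathcal K$.

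The cone contains $p(\mathbf n,\cdot)$ for almost every $\mathbf n$, hence for every $\mathbf n$. So $|\partial_yp(x,0)|\le\Gamma p(x,0)$. By Eq. (5), the left side is $2z|x|+O(x^2)$ and the right side is $O(x^2)$, again a contradiction.

Finally, a state of rank at most two has a kernel of dimension at least two. On that kernel, the determinant of the $2\times2$ coefficient matrix is a complex quadratic form. It has a nontrivial zero, which is a product vector. ∎

One zero of the density is thus enough, however weak the entanglement. An experiment cannot establish an exact zero, so we next give a version that tolerates noise. It holds for arbitrary densities, whether or not they have the form (1).

> **Theorem 2.** Let $p$ have a local model of bandwidth $L\ge1$. Let $p(x,y)$ be its restriction to any two great circles, parametrized by arc length from any origins. Put
> $$N=L-1,\qquad x_j=\frac{(2j-1)\pi}{2N},\qquad \bar p(x)=\frac14\sum_{s,s'=\pm1}p(sx,s'x).$$
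> Then, with the sum empty for $L=1$,
> $$|\partial_x\partial_yp(0,0)|\le\sqrt{p(0,0)}\left[\sqrt{\bar p(\pi)}+4\Bigg(\sum_{j=1}^N\frac{\bar p(x_j)}{(1-\cos x_j)\sin^2x_j}\Bigg)^{1/2}\right]. \tag{6}$$

In a test, $p$ may be replaced by its projection onto harmonics of degree at most $L$. Every density value and derivative in Eq. (6) is then a finite combination of measured moments. The nodes $x_j$ are familiar from derivative bounds for polynomials with a circular majorant [17].

*Proof.* On the two circles, the Fejér–Riesz theorem gives $f_\lambda=|a_\lambda|^2$ and $g_\lambda=|b_\lambda|^2$. Here $a_\lambda,b_\lambda$ have frequencies in $\{-L/2,-L/2+1,\dots,L/2\}$. Let $\|\cdot\|$ be the norm in $L^2(\mu)$. Since $|f'|\le2|a||a'|$, the Cauchy–Schwarz inequality gives

$$|\partial_x\partial_yp(0,0)|\le4\sqrt{p(0,0)}\;\|a'(0)b'(0)\|. \tag{7}$$

Let $a_o,b_o$ be the odd parts of $a,b$. Their product is an even trigonometric polynomial of degree at most $L$ that vanishes at $x=0$. Therefore

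$$a_o(x)b_o(x)=(1-\cos x)R(\cos x),\qquad\deg R\le N,\qquad a'(0)b'(0)=\tfrac12R(1).$$

Also $|a_o(x)|^2\le\frac12[f(x)+f(-x)]$, and likewise for $b_o$. It follows that

$$(1-\cos x)\,\|R(\cos x)\|\le\sqrt{\bar p(x)}.$$

The points $t_j=\cos x_j$ are the zeros of the Chebyshev polynomial $T_N$. Lagrange interpolation at these points and at $-1$ gives

$$R(1)=(-1)^NR(-1)+\frac2N\sum_{j=1}^N\frac{(-1)^{j-1}R(t_j)}{\sin x_j}.$$

Taking norms,

$$\|a'(0)b'(0)\|\le\frac14\sqrt{\bar p(\pi)}+\frac1N\sum_{j=1}^N\frac{\sqrt{\bar p(x_j)}}{(1-t_j)\sin x_j}.$$

Apply the Cauchy–Schwarz inequality to the sum, using $\sum_j(1-t_j)^{-1}=T_N'(1)/T_N(1)=N^2$. Inserting the result into Eq. (7) proves the theorem. ∎

To evaluate Eq. (6) we need two sums. The nodes are symmetric under $t\to-t$, so $1/(1-t_j)$ may be replaced by $1/\sin^2x_j$ when it multiplies an even function of $t_j$. The values $T_N'(1)=N^2$ and $T_N''(1)=N^2(N^2-1)/3$ then give

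$$\sum_j\frac1{\sin^2x_j}=N^2,\qquad\sum_j\frac1{\sin^4x_j}=\frac{N^2(N^2+2)}3. \tag{8}$$

Take any entangled state with a product null vector and add white noise, $p_\epsilon=(1-\epsilon)p+\epsilon$. On the circles of Eq. (5), $p_\epsilon(0,0)=\epsilon$, $\bar p_\epsilon(\pi)\le4$ and $\bar p_\epsilon(x)\le\epsilon+2(1-\cos x)$. Equations (6) and (8) give

$$2(1-\epsilon)z\le\sqrt\epsilon\,\Big[2+4N\sqrt{2+\epsilon(N^2+2)/3}\Big].$$

If $\epsilon N^2\le1$, the bracket is at most $7L$. Otherwise $L>\epsilon^{-1/2}$ already. Combining this with the construction (4), we obtain

$$\frac{2(1-\epsilon)z}{7\sqrt\epsilon}\le L_*(p_\epsilon)\le\frac5{\sqrt\epsilon}. \tag{9}$$

The exponent $1/2$ is therefore exact for all these states.

Top pairs produced by leading-order QCD are unpolarized. For such pairs, two numbers determine the bandwidth up to universal constants.

> **Theorem 3.** Let $p=1+\mathbf n\cdot C\mathbf m$, where $C$ has singular values $1>c_1\ge c_2\ge c_3$. Then
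> $$\frac15\,\frac{c_2}{\sqrt{1-c_1}}\;\le\;L_*\;\le\;5+5\,\frac{c_2}{\sqrt{1-c_1}}. \tag{10}$$
> If instead $c_1=1$ and $c_2>0$, then $L_*=\infty$.

*Proof.* Put $\epsilon=1-c_1$. On suitable circles, $p(x,y)=1-c_1\cos x\cos y+c_2\sin x\sin y$, so $\bar p(x)=\sin^2x+\epsilon\cos^2x$. Equations (6) and (8) become

$$c_2\le\epsilon+4N\sqrt{\epsilon\,[1+\epsilon(N^2-1)/3]}. \tag{11}$$

This settles the case $\epsilon=0$. If $L\sqrt\epsilon\ge1/5$, the lower bound in Eq. (10) holds because $c_2\le1$. Otherwise $\epsilon N^2<1/25$, and Eq. (11) gives $c_2/\sqrt\epsilon\le1+4.1N\le5L$.

For the upper bound, note that Eq. (4) is a model of bandwidth $2k$ whenever $c_1\le\xi_k$. If $\epsilon\ge1/4$, we may take $k=2$, since $\xi_2=\sqrt{3/5}$. If $\epsilon<1/4$ and $c_2>0.7$, Eq. (3) provides such a $k$ with $2k<3.41/\sqrt\epsilon<5c_2/\sqrt\epsilon$.

There remains the case $\epsilon<1/4$ and $c_2\le0.7$. Choose frames in which $C=\mathrm{diag}(c_1,c_2,c_3)$. We may assume $c_3=c_2$, since mixing with the reflection $m_3\to-m_3$ produces smaller values. Define

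$$u=\tfrac{1+n_1}2,\quad d=\tfrac{1-n_1}2,\quad u'=\tfrac{1+m_1}2,\quad d'=\tfrac{1-m_1}2,\quad \tau=n_2m_2+n_3m_3 .$$

Using $u+d=1$,

$$p=u'\big[(2-\epsilon)u^2+2ud+\epsilon d^2\big]+d'\big[(2-\epsilon)d^2+2ud+\epsilon u^2\big]+c_2\tau. \tag{12}$$

For $\alpha,\gamma\ge0$, the function $2\alpha uu'+2\gamma dd'+\sqrt{\alpha\gamma}\,\tau$ is nonnegative, because $|\tau|\le4\sqrt{udu'd'}$. Smooth it with Eq. (3), writing $\xi=\xi_k$ and $\eta=(1-\xi)/2$. The result is

$$q=2\alpha[(1-\eta)u+\eta d]\,u'+2\gamma[(1-\eta)d+\eta u]\,d'+\xi\sqrt{\alpha\gamma}\,\tau .$$

Let $\tilde q$ be its image under $(n_1,m_1)\to(-n_1,-m_1)$. Then $uq+d\tilde q$ is an unnormalized local model of bandwidth $2k+1$.

Choose $\alpha=7/8$ and $\gamma=c_2^2/(\alpha\xi^2)$, so that the terms in $\tau$ agree with Eq. (12). The remainder $p-uq-d\tilde q$ is a combination of $u^2u'$, $udu'$, $d^2u'$ and their mirror images. Its coefficients are nonnegative if

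$$2\alpha(1-\eta)\le2-\epsilon,\qquad\alpha\eta+\gamma(1-\eta)\le1,\qquad2\gamma\eta\le\epsilon .$$

The first condition holds because $\epsilon<1/4$. For $k\ge2$ we have $\xi^2\ge3/5$, so $\gamma<1$ and the second holds.

For $k\ge2$, Eq. (3) also gives $\xi\ge(2k+1)/(2k+3)$, and hence $(1-\xi)/\xi^2\le11.6/(2k+1)^2$. The third condition therefore holds once $2k+1\ge3.65\,c_2/\sqrt\epsilon$. Consequently $L_*\le\max(5,\,2+3.65\,c_2/\sqrt\epsilon)$. ∎

The first level beyond current measurements, $L=2$, can be solved exactly. For a unit vector $\mathbf v$, and with $H(t)=(15t^2-3)/2$, define the observable

$$W_{\mathbf v}=\sum_iv_i^2H(n_i)H(m_i)-\frac92\sum_iv_i(1+v_i)\,n_im_i+\frac{225}2\sum_{i<j}v_iv_j\,n_in_jm_im_j .$$

> **Theorem 4.** Every local model of bandwidth two satisfies $\langle W_{\mathbf v}\rangle\ge0$ for all $\mathbf v$, in all local frames. For $p=1+\mathbf n\cdot C\mathbf m$ these inequalities are complete:
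> $$L_*\le2\quad\Longleftrightarrow\quad S:=\max_{|\mathbf v|=1}\sum_{i=1}^3c_iv_i(1+v_i)\le2. \tag{13}$$

*Proof.* We use the equality form of the S-lemma [18]. It states that if a real quadratic form is nonnegative on the null cone of an indefinite form, then adding a suitable multiple of the indefinite form makes it positive semidefinite. Applied to $x_0^2-|\mathbf x|^2$, it shows that a quadratic polynomial nonnegative on the sphere is a sum of squares of affine functions there.

It therefore suffices to take $f=(a_0+\mathbf a\cdot\mathbf n)^2$ and $g=(b_0+\mathbf b\cdot\mathbf m)^2$. The relevant moments are

$$\int fH(n_i)=a_0^2+a_i^2,\qquad\int fn_i=\tfrac23a_0a_i,\qquad\int fn_in_j=\tfrac2{15}a_ia_j\quad(i\ne j).$$

They give

$$\iint fg\,W_{\mathbf v}=\Big(a_0b_0-\sum_iv_ia_ib_i\Big)^2+\sum_iv_i^2(a_0b_i-a_ib_0)^2\ge0 .$$

For $p=1+\sum_ic_in_im_i$ one finds $\langle W_{\mathbf v}\rangle=1-\frac12\sum_ic_iv_i(1+v_i)$. This proves that $S\le2$ is necessary.

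Conversely, let $C\ne0$ and take a maximizer with all $v_i\ge0$. The Lagrange condition reads $c_i=2v_i(\nu-c_i)$, with a multiplier $\nu>c_1$. Multiplying it by $v_i$ and summing gives $S=\nu+\frac12\sum_ic_iv_i$. We claim that

$$p=\Big(1-\frac S2\Big)+\sum_{i,\pm}\frac{\nu-c_i}4\,(\sqrt{v_i}\pm n_i)^2(\sqrt{v_i}\pm m_i)^2+\sum_{i\ne j}\frac{2\nu-c_i-c_j}4\,n_i^2m_j^2 . \tag{14}$$

Indeed, the two terms with index $i$ in the first sum add up to

$$c_in_im_i+\tfrac14c_iv_i+\tfrac14c_i(n_i^2+m_i^2)+\tfrac12(\nu-c_i)n_i^2m_i^2 .$$

On the spheres, all the terms $n_i^2m_j^2$, including those with $i=j$, add up to $\frac\nu2-\frac14\sum_ic_i(n_i^2+m_i^2)$. This proves Eq. (14), which is a model of bandwidth two when $S\le2$. ∎

Taking $v_i=1/\sqrt3$ shows that bandwidth two is excluded whenever

$$c_1+c_2+c_3>3(\sqrt3-1)\approx2.196, \tag{15}$$

and this threshold is exact when the $c_i$ are equal.

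The test can also be made with the opening angle alone, $\cos\varphi=-\mathbf n\cdot\mathbf m$. The marker measured by ATLAS and CMS is $D=-3\langle\cos\varphi\rangle$. Average $W_{\mathbf v}$, with $v_i=1/\sqrt3$, over common rotations of $\mathbf n$ and $\mathbf m$. The addition theorem for spherical harmonics gives

$$1-\tfrac32(\sqrt3+1)\,\mathbf n\cdot\mathbf m+\tfrac{25}2P_2(\mathbf n\cdot\mathbf m).$$

Allowing also $\mathbf m\to-\mathbf m$, we find that every model of bandwidth two obeys

$$|D|\le(\sqrt3-1)\Big[1+\tfrac{25}2\langle P_2(\cos\varphi)\rangle\Big]. \tag{16}$$

Quantum theory predicts $\langle P_2\rangle=0$. One further moment of the same histogram therefore tests the next level of the hierarchy. In fact, this histogram provides a test at every level.

> **Theorem 5.** Let $w(t)$ be the density of $t=\cos\varphi$, normalized to mean one. In a local model of bandwidth $L\ge1$, $w$ is a polynomial of degree at most $L$, and its continuation obeys
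> $$|w(\pm t)|\le T_L(t)\,w(\pm1)\qquad(t\ge1). \tag{17}$$
> Let $D_L$ be the largest $|D|$ for which $1+D\,\mathbf n\cdot\mathbf m$ has a model of bandwidth $L$. Then $D_2=\sqrt3-1$ and
> $$\frac1{1+2.28L^2}\le1-D_L\le\frac{11.6}{(L+2)^2}. \tag{18}$$

*Proof.* By the symmetry $\mathbf m\to-\mathbf m$, it suffices to treat the upper sign with $t=\mathbf n\cdot\mathbf m$. Then $w(\cos\theta)$ is an average, over $\lambda$ and over oriented great circles, of $\int f(x)g(x+\theta)\,dx/2\pi$. It is therefore an even trigonometric polynomial of degree at most $L$.

Split the Fejér–Riesz factors into real and imaginary parts. This reduces the problem to functions $F(\theta)=\int a(x)^2b(x+\theta)^2\,dx/2\pi$ with $a,b$ real on the real axis. Write $ab=\sum_{|r|\le L}\gamma_re^{irx}$, so that $|\gamma_r|=|\gamma_{-r}|$. Shift the contour by $-is/2$ and use $|a(x-is/2)|=|a(x+is/2)|$. This gives

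$$|F(is)|\le\int\big|(ab)(x+is/2)\big|^2\frac{dx}{2\pi}=\sum_r|\gamma_r|^2\cosh(rs)\le\cosh(Ls)\,F(0).$$

Averaging proves Eq. (17), with $t=\cosh s$.

For $w=1-Dt$, Eq. (17) implies $1-|D|\ge(t-1)/(T_L(t)+t)$. Take $t=\cosh(2.4/L)$, for which $t-1\ge2.88/L^2$ and $T_L(t)<5.56$. This gives the lower bound in Eq. (18). The upper bound is trivial for $L=1$. For $L\ge2$ it follows from Eqs. (3) and (4) with $k=\lfloor L/2\rfloor$. The value of $D_2$ follows from Theorem 4. ∎

For example, a singlet with 1% white noise cannot be imitated with bandwidth below seven.

We now apply these results to top pair production. Let $\beta$ be the top velocity and $\Theta$ the production angle in the pair rest frame. At leading order, $q\bar q\to t\bar t$ has singular values [4]

$$(1,c,c),\qquad c=\frac{\beta^2\sin^2\Theta}{2-\beta^2\sin^2\Theta}.$$

Hence $L_*=\infty$ at every energy above threshold and every angle with $\sin\Theta\ne0$. By Theorem 1, no finite-dimensional separable state reproduces these lepton distributions either, whatever the decay law.

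In $e^+e^-\to\gamma^*/Z\to t\bar t$ with massless electrons, only two initial helicity configurations contribute at Born level. The state has rank at most two. The same conclusions therefore hold wherever it is entangled (see Ref. [19] for its entanglement).

These tests do not need narrow kinematic bins. Treat the production kinematics as part of $\lambda$, and rotate the two frames event by event so that each density takes the form (5). The bandwidth is unchanged. The averaged density keeps its zero, and its mixed derivative is $2\langle z\rangle>0$.

For $gg\to t\bar t$ at $\Theta=\pi/2$, let $\delta=\min(\beta^2,1-\beta^2)$. For $\delta\le1/4$, the leading-order matrix [4] has singular values

$$(c_1,c_2,c_3)=\frac{(1-2\delta^2,\;\;1-2\delta+2\delta^2,\;\;1-4\delta+2\delta^2)}{1+2\delta-2\delta^2}.$$

Theorem 3 shows that $L_*$ grows in proportion to $1/\beta$ near threshold, and to $M_{t\bar t}/m_t$ at high mass, up to constant factors. Condition (15) holds for $\delta<0.081$. For $m_t=172.5$ GeV, this means $M_{t\bar t}\lesssim360$ GeV or $M_{t\bar t}\gtrsim1.21$ TeV.

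In the high-mass region the $q\bar q$ matrix is diagonal in the same basis, with the same signs and a larger sum of singular values. There, every mixture of the two channels violates the bandwidth-two inequality.

The scope of these results has limits. They do not give a loophole-free Bell test, since Kasday's delta-function responses lie outside every class excluded here. Radiation and backgrounds fill in the Born-level zeros, so a real measurement yields a finite lower limit on $L$, which improves with the noise as in Eq. (9). The inequalities refer to acceptance-corrected distributions, and we have made no detector study. We do not claim that existing data exclude $L=2$: the CMS threshold value $D=-0.480^{+0.026}_{-0.029}$ [6] lies between $D_1=1/3$ and $D_2\approx0.732$ in magnitude. The constants in Eqs. (10) and (18) are not optimal, and the exact thresholds for $L\ge3$ remain open.

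## List of Contributions

1. An entangled spin-1/2 pair has a local model of finite bandwidth exactly when its decay density has no zero. The Born-level states from $q\bar q$ and $e^+e^-$ annihilation, whenever entangled, exclude every finite bandwidth (Theorem 1).
2. Each bandwidth obeys an explicit inequality that tolerates noise, with the optimal exponent $1/2$ (Theorem 2 and Eq. (9)).
3. For every unpolarized pair, $1+L_*$ equals $1+c_2/\sqrt{1-c_1}$ up to universal factors (Theorem 3).
4. Bandwidth two has a necessary and sufficient criterion for unpolarized pairs, with isotropic threshold $|D|=\sqrt3-1$ (Theorem 4).
5. The opening-angle distribution alone tests every bandwidth, and $1-D_L$ is of exact order $L^{-2}$ (Theorem 5).

## References

1. Yazgan, E.; Silva, P. Top Quark at the New Physics Frontier. *Universe* **2024**, *10*, 124.
2. Kasday, L. In *Foundations of Quantum Mechanics*; d'Espagnat, B., Ed.; Academic Press, 1971.
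3. Abel, S.A.; Dittmar, M.; Dreiner, H. *Phys. Lett. B* **1992**, *280*, 304.
4. Afik, Y.; de Nova, J.R.M. *Eur. Phys. J. Plus* **2021**, *136*, 907.
5. ATLAS Collaboration. *Nature* **2024**, *633*, 542.
6. CMS Collaboration. *Rep. Prog. Phys.* **2024**, *87*, 117801.
7. Bechtle, P.; Breuning, C.; Dreiner, H.K.; Duhr, C. arXiv:2507.15947. Abel, S.A.; Dreiner, H.K.; Sengupta, R.; Ubaldi, L. arXiv:2507.15949.
8. Aguilar-Saavedra, J.A.; Casas, J.A.; Moreno, J.M. Understanding Bell locality tests at colliders. arXiv:2603.19389.
9. Fucci, D.M.; Orthey, A.C., Jr.; Barr, A.J.; Timpson, C.G. arXiv:2609.09294.
10. Åsljung, I.; Grabarczyk, R. Testing the classicality of spin at particle colliders. arXiv:2612.37750.
11. Garner, A.J.P.; Krumm, M.; Müller, M.P. arXiv:1907.09274. Aloy, A.; Galley, T.D.; Jones, C.L.; Ludescher, S.L.; Müller, M.P. arXiv:2312.09278.
12. Zjawin, B.; Wolfe, E.; Spekkens, R.W. Restricted Hidden Cardinality Constraints in Causal Models. arXiv:2109.05656.
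13. Szegő, G. *Orthogonal Polynomials*, 4th ed.; American Mathematical Society, 1975; Chapter VI.
14. Zhang, Y.-X.; Chen, J.-L. Boundary Geometry Turns Entanglement into Steering. arXiv:2605.21245.
15. Yannakakis, M. *J. Comput. Syst. Sci.* **1991**, *43*, 441.
16. Peres, A. *Phys. Rev. Lett.* **1996**, *77*, 1413. Horodecki, M.; Horodecki, P.; Horodecki, R. *Phys. Lett. A* **1996**, *223*, 1.
17. Rahman, Q.I. *Trans. Am. Math. Soc.* **1972**, *163*, 447.
18. Pólik, I.; Terlaky, T. A Survey of the S-Lemma. *SIAM Rev.* **2007**, *49*, 371.
19. Maltoni, F.; Severi, C.; Tentori, S.; Vryonidou, E. Quantum tops at circular lepton colliders. *JHEP* **2024**, *09*, 001.
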